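\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tp}{\operatorname{top}}

\begin{document}
\title[Spectral measures and the open set condition]{Spectral affine measures and the open set condition in higher dimensions}
\author{Claude}
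\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be an invariant measure of the affine iterated function system $x\mapsto R^{-1}(x+b)$, $b\in B$, in $\br^n$. Suppose that $L^2(\mu)$ has an orthogonal basis of exponentials. Strengthening a no-overlap theorem of Dutkay, Han and Jorgensen, Deng and Chen conjectured that the system satisfies the open set condition. This is known for $n\le2$. We prove it in every dimension in three cases: for all $R$, if the mask of $B$ vanishes on no line; for all real $B$, if $R$ is non-degenerate with irreducible characteristic polynomial; and for all real $B$, if $R$ is non-degenerate with simple eigenvalues that are integers or imaginary quadratic integers. In the first two cases we also obtain the integrality predicted on the line by \L aba and Wang.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the restrictions that a Fourier basis places on the geometry of a self-affine measure. Write $e(t):=e^{2\pi it}$ and $e_\lambda(x):=e(\lambda\cdot x)$.

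\begin{definition}
A Borel probability measure $\mu$ on $\br^n$ is {\it spectral}, with {\it spectrum} $\Lambda\subset\br^n$, if $\{e_\lambda\,|\,\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$.
\end{definition}

Our measures come from an iterated function system (IFS) with an expansive matrix $R$ and a finite digit set $B$. On the line, \L aba and Wang \cite{LW02} conjectured that spectrality forces equal weights and integral data. Dutkay, Han and Jorgensen \cite{DHJ09} proved a no-overlap theorem for spectral measures with equal weights. Deng and Chen \cite{DC21} showed that the weights are always equal and the pieces mutually singular. They conjectured the open set condition, which separates the pieces uniformly at all scales, and deduced it under weak separation, in particular for integral data.

The conjecture was settled on the line by Li \cite{Li26}; see also \cite{Lu26,ALW26}. It was settled in the plane by Li and Wu \cite{LiWu26}. To our knowledge, real data in dimension $n\ge3$ have not been treated. For a spectral measure in any dimension we prove the following.

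(1) If the mask $\hat\delta_B$ vanishes on no line, the open set condition holds, whatever $R$ is. Moreover, an integral quotient of the system already separates all words.

(2) If $R$ is non-degenerate and its characteristic polynomial is irreducible over $\bq$, the open set condition holds, whatever $B$ is. Moreover, $(R,B)$ is linearly conjugate to an integral pair.

(3) If $R$ is non-degenerate and its eigenvalues are simple and are integers or imaginary quadratic integers, the open set condition holds, whatever $B$ is. This covers all diagonal integer matrices whose diagonal entries have distinct absolute values.

(4) With no hypothesis on $R$ or $B$, the characteristic polynomial of some power of $R$ has a non-constant rational factor.

These results are Theorems \ref{main} and \ref{rational}. They do not prove the conjecture in full; we describe what is missing at the end of the paper.

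Several tools come from earlier work. Testing the basis on one distant digit is due to Li \cite{Li26}. The limiting patterns of zeros in Section \ref{seczeros}, the spaces $U_i$ attached to them, and Lemma \ref{lemF} are adapted from Li and Wu \cite{LiWu26}, who also use analytic ideals and zeros of recurrence sequences. The decomposition into shells in Section \ref{secint} goes back to Dai \cite{Dai12}, and we follow its form in \cite{Lu26,Li26}. The main new steps are Proposition \ref{local}, which holds in every dimension, the positive definite kernel in Section \ref{secint}, and the induction over several distant digits in Section \ref{secsimple}.

Section \ref{secifs} contains the main theorem and the product structure of $L^2(\mu)$. In Section \ref{seczeros} we describe the frequencies that detect a distant digit, and prove (4). We prove (1) and (2) in Section \ref{secint}, and (3) in Section \ref{secsimple}.

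\section{Affine IFSs}\label{secifs}

In this section we state the main theorem and reduce the open set condition to the existence of linear functionals with rational values on the digits.

\begin{definition}
Let $R$ be a real $n\times n$ matrix whose eigenvalues have modulus greater than $1$, and let $S:=R^t$. Let $B\subset\br^n$ be finite, with $0\in B$ and $N:=\#B\ge2$. Put
$$\tau_b(x):=R^{-1}(x+b),\qquad \hat\delta_B(x):=\frac1N\sum_{b\in B}e(b\cdot x).$$
Given positive probabilities $(p_b)_{b\in B}$, the {\it invariant measure} $\mu$ is the law of $\sum_{i\ge1}R^{-i}\omega_i$, where the $\omega_i\in B$ are independent with law $(p_b)$. The {\it open set condition} holds if some non-empty open set $O$ contains the sets $\tau_b(O)$, and these are disjoint.

We call $R$ {\it non-degenerate} if no quotient of two distinct eigenvalues is a root of unity. Some power of $R$ is always non-degenerate.
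\end{definition}

\begin{conjecture}[Deng--Chen \cite{DC21}]\label{conj}
If $\mu$ is spectral, then the open set condition holds.
\end{conjecture}

For words $w,w'\in B^s$ put $\epsilon(w,w'):=\sum_{a=1}^sR^{-a}(w_a-w'_a)$.

\begin{theorem}\label{main}
Suppose that $\mu$ is spectral and that one of the following holds.
\begin{enumerate}
\item[(a)] The zero set of $\hat\delta_B$ in $\br^n$ contains no straight line.
\item[(b)] $R$ is non-degenerate, and its characteristic polynomial has no non-constant factor in $\bq[x]$ of degree less than $n$.
\item[(c)] $R$ is non-degenerate, its eigenvalues are simple, and each is an integer or an imaginary quadratic integer.
\end{enumerate}
Then the open set condition holds. In cases {\rm(a)} and {\rm(b)} there are also a linear surjection $\pi:\br^n\to\br^q$ and an integer matrix $R'$ such that
$$\pi R=R'\pi,\qquad \pi(B)\subset\bz^q,\qquad \pi(\epsilon(w,w'))\neq0\quad(w\ne w').$$
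In case {\rm(b)}, $q=n$.
\end{theorem}

\begin{remark}
In case (a) one cannot ask for $q=n$. Take $R=\operatorname{diag}(3,\theta)$ with any real $\theta>1$, and $B=\{(0,0),(1,0),(2,1)\}$. The zeros of $\hat\delta_B$ are isolated, and $\bz\times\{0\}$ is a spectrum.

In case (c) the map $\pi$ need not exist. Following \cite{Ken92}, shift a column of digits: take $R=\operatorname{diag}(2,3)$ and $B=\{0,(1,\sqrt2)\}+\{0,(0,1),(0,2)\}$. Then $\bz^2$ is a spectrum, but every functional that is rational on all the sets $R^iB$ vanishes at $(0,1)$.
\end{remark}

We use four known results.
\begin{itemize}
\item \cite[Theorem 1.1]{DC21} If $\mu$ is spectral, then $p_b=1/N$ and the measures $\mu\circ\tau_b^{-1}$ are mutually singular.
\item \cite[Theorem 4.4]{HL08} The open set condition holds iff $|R^s\epsilon(w,w')|$ is bounded below by a positive constant, over all $s$ and all $w\ne w'$ in $B^s$.
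\item \cite{Sch99} If $R$ is non-degenerate, there is an $r$ such that for $x,y\in\bc^n$ the sequence $(x\cdot R^iy)_{i\in\bz}$ vanishes identically or has at most $r$ zeros.
\item \cite{Man65} Suppose a sum of at most $N$ roots of unity vanishes, and no non-empty proper subsum does. Then the quotient of any two terms has order dividing $N!$.
\end{itemize}

From now on $\mu$ has a spectrum $\Lambda\ni0$. By the first result, almost every point determines its digits. So $\epsilon(w,w')\ne0$ for $w\neq w'$, and we may identify $L^2(\mu)$ with $\cH:=L^2(B^{\mathbb N})$. We call the index $i$ of $\omega_i$ a {\it level}. A {\it cylinder function} is one that depends on finitely many digits. For $X\subset\Lambda$, let $\Pi_X$ be the projection onto the closed span of $\{e_\lambda\,|\,\lambda\in X\}$.

Let $K:=L^2(B)$, with normalized counting measure, and put
$$u_i(\lambda)(b):=e(\lambda\cdot R^{-i}b),\qquad m_i(\lambda):=\ip{u_i(\lambda)}{1}=\hat\delta_B(S^{-i}\lambda).$$
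Then $e_\lambda=\bigotimes_iu_i(\lambda)$ and $\ip{e_\lambda}{e_\gamma}=\prod_im_i(\lambda-\gamma)$. We say that $\lambda$ {\it has a zero with $\gamma$ at level $i$} if $m_i(\lambda-\gamma)=0$. The factors tend to $1$ exponentially, so distinct points of $\Lambda$ have a zero at some level.

For a finite set $T$ of levels, let $e_\lambda^T$ be $e_\lambda$ with the factors in $T$ replaced by $1$. Then
\begin{equation}\label{bessel}
\sum_{\lambda\in\Lambda}|\ip{h}{e^T_\lambda}|^2\le N^{\#T}\|h\|^2\qquad(h\in\cH).
\end{equation}
To see this, average $h$ over the digits in $T$, multiply by the indicator that these digits are $0$, and apply Parseval's identity. In particular
$$\nu_\gamma^T(\lambda):=|\ip{e_\gamma^T}{e_\lambda^T}|^2=\prod_{i\notin T}|m_i(\lambda-\gamma)|^2$$
defines a measure on $\Lambda$ of mass at most $N^{\#T}$.

\begin{definition}
For $D\subset\br^n$, let $V_D$ be the smallest $R$-invariant subspace containing $D$. For finite $D$, let $\cF_D$ be the $\bq$-vector space of real linear functionals $\xi$ on $V_D$ with $\xi(R^id)\in\bq$ for all $d\in D$, $i\in\bz$. We view vectors as functionals and write $S\xi:=\xi\circ R$.
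\end{definition}

\begin{lemma}[cf.\ {\cite[Section 3]{LiWu26}}]\label{lemF}
Let $D$ be finite.
\begin{enumerate}
\item[(i)] There is an $l\ge n$ such that every functional that is rational on $R^iD$ for $l$ consecutive values of $i$ lies in $\cF_D$.
\item[(ii)] A $\bq$-basis of $\cF_D$ is independent over $\br$. Hence the characteristic polynomial of $S$ on $\cF_D$ is a rational factor of that of $R$.
\item[(iii)] Let $\cF_D^{\rm int}$ be the sum of the primary components of $\cF_D$ whose eigenvalues are algebraic integers. It has a basis of functionals that are integral on $D$, in which $S$ is an integer matrix. There is a $c_D>0$ such that $|R^s\epsilon(w,w')|\ge c_D$ whenever all $w_a-w_a'$ lie in $D$ and $\cF_D^{\rm int}$ does not annihilate $\epsilon(w,w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take coordinates on $V_D^*$ by evaluating on a basis of $V_D$ chosen from $D,RD,\dots,R^{n-1}D$. For $l\ge n$, the functionals rational on $D,\dots,R^{l-1}D$ have rational coordinates. They form a decreasing sequence of finite-dimensional $\bq$-spaces, which stabilizes. The map $S$ sends the limit injectively into itself, hence onto itself. So the limit is $\cF_D$, and (i) and (ii) follow.

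On $\cF_D^{\rm int}$ the map $S$ satisfies a monic integer polynomial, so it has an invariant lattice. Rescale this lattice to be integral on $D$, and take a basis. The values of this basis at $R^s\epsilon(w,w')=\sum_aR^{s-a}(w_a-w'_a)$ are integers. They are not all zero, because $S\cF_D^{\rm int}=\cF_D^{\rm int}$.
\end{proof}

The next lemma produces frequencies that distinguish two given words.

\begin{lemma}\label{lemtest}
Let $w,w'\in B^s$ and $\epsilon=\epsilon(w,w')$. Let $g\in K$ satisfy $g(w_a)\ne g(w'_a)$ for some $a$. There is a $c>0$ with the following property. If $h$ is a cylinder function and the points of $\Lambda_0\subset\Lambda$ have only finitely many restrictions to $V_\epsilon$, then
$$\|\Pi_{\Lambda\setminus\Lambda_0}(h\,g(\omega_j))\|^2\ge c\|h\|^2\quad\mbox{for all large }j.$$
\end{lemma}

\begin{proof}
Let $q_j$ be $1_w-1_{w'}$, placed on the levels $T=\{j-a+1,\dots,j-a+s\}$. For large $j$,
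$$|\ip{hq_j}{e_\lambda}|\le|1-e(\lambda\cdot R^{a-j}\epsilon)|\,|\ip{h}{e_\lambda^T}|.$$
The first factor tends to $0$ uniformly on $\Lambda_0$. So $\Pi_{\Lambda_0}(hq_j)\to0$ by \eqref{bessel}. But $\|hq_j\|\le\|h\|$ and $\ip{hg(\omega_j)}{hq_j}=N^{-s}(g(w_a)-g(w'_a))\|h\|^2$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Zeros at distant levels}\label{seczeros}

We show that a typical frequency with a zero at a distant level satisfies exact congruences at fixed levels. In Lemma \ref{lemcosets}, Proposition \ref{local} and Corollary \ref{corone} we assume that $R$ is non-degenerate or that (a) holds.

\begin{definition}
Let $\cP$ be a partition of $B$. Let $D_\cP$ be the set of differences of digits in a common class, and put $V_\cP:=V_{D_\cP}$. We call $\cP$ {\it saturated} if $b,b'$ share a class whenever $b-b'\in V_\cP$. A function on $B$ {\it cancels on} $\cP$ if its sum over each class is $0$. Put
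$$L(\cP_1,\dots,\cP_p):=\Big\{\sum_{b\in B}z_b\,b\ \Big|\ z\in\bq^B\mbox{ cancels on each }\cP_a\Big\}.$$
This space lies in the $\bq$-span of every $D_{\cP_a}$.
\end{definition}

If $u_i(\xi)$ cancels on $\cP$, then $\hat\delta_B$ vanishes on $S^{-i}\xi+D_\cP^\perp$. Therefore
\begin{equation}\label{span}
\mbox{under (a), if some $u_i(\xi)$ cancels on $\cP$, then $D_\cP$ spans $\br^n$.}
\end{equation}

\begin{lemma}\label{lemcosets}
Let $\lambda_k\in\br^n$ and $j_k\to\infty$. Let $A$ be the set of $\gamma\in\Lambda$ such that $m_{j_k}(\lambda_k-\gamma)=0$ for all large $k$. Then $A$ is covered by finitely many cosets $\gamma_a+V_{\cP_a}^\perp$, where $\gamma_a\in A$, $\cP_a$ is saturated, and $u_{j_k}(\lambda_k-\gamma_a)$ cancels on $\cP_a$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $v_k:=u_{j_k}(\lambda_k)$ converges to some $v_\infty$. For $x\in\bc^n$, consider
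$$F_x(v,M):=\sum_{b\in B}v(b)\,e(-x\cdot Mb)$$
in the local ring of holomorphic germs at $(v_\infty,0)\in\bc^B\times\bc^{n\times n}$. Let $\mathfrak m$ be the maximal ideal, and let $\mathfrak a$ be the ideal of germs that vanish at $(v_k,R^{-j_k})$ for all large $k$. Krull's intersection theorem gives $\mathfrak a=\bigcap_t(\mathfrak a+\mathfrak m^t)$. The Taylor coefficients of $F_x$ are polynomials in $x$. Hence $\{x\,|\,F_x\in\mathfrak a\}$ is an algebraic set, and it contains $A$.

Let $Y$ be an irreducible component of this set that contains a point $\gamma_a\in A$. By Baire's theorem and irreducibility, for all large $k$ the function $x\mapsto F_x(v_k,R^{-j_k})$ vanishes on $Y$. Put $b,b'$ in one class when $x\cdot R^{-j_k}(b-b')$ is constant on $Y$.

Exponentials of polynomials that are distinct modulo constants on $Y$ are linearly independent on $Y$. Indeed, restrict to an irreducible curve on which no difference of the polynomials is constant. Differentiating a shortest relation over its function field would make the exponential of one difference rational. But that exponential has an essential singularity at a pole of the difference.

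So $u_{j_k}(\lambda_k-\gamma_a)$ cancels on our partition. One partition $\cP$ occurs for infinitely many $k$. For these $k$ we have $(x-\gamma_a)\cdot R^{-j_k}d=0$ for all $x\in Y$ and $d\in D_\cP$. By \cite{Sch99} or by \eqref{span}, $Y\cap A\subset\gamma_a+V_\cP^\perp$. Finally, merge the classes that are congruent modulo $V_\cP$. This saturates $\cP$, and it preserves $V_\cP$ and the cancellation.
\end{proof}

\begin{proposition}\label{local}
Let $\gamma_0\in\Lambda$. Let $T_k$ be sets of levels of bounded cardinality, with $j_k:=\min T_k\to\infty$. Let $Z_k\subset\Lambda$ satisfy $\inf_k\nu_{\gamma_0}^{T_k}(Z_k)>0$, and suppose that
\begin{equation}\label{hyp}
\begin{array}{c}\mbox{each $\gamma\in\Lambda$ has, for all large $k$,}\\ \mbox{a zero outside $T_k\setminus\{j_k\}$ with every point of $Z_k$.}\end{array}
\end{equation}
Let $F\subset\Lambda$ be finite and let $l\ge1$. Then we can pass to a subsequence and shrink the sets $Z_k$, keeping their masses bounded below, so that the following holds. There are $\gamma_1,\dots,\gamma_p\in\Lambda$, saturated partitions $\cP_1,\dots,\cP_p$ and a level $i_0$ such that, for all $k$ and all $\lambda\in Z_k$:
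\begin{enumerate}
\item[(i)] $u_{j_k}(\lambda-\gamma_a)$ cancels on $\cP_a$ for $a=1,\dots,p$;
\item[(ii)] $(\lambda-\gamma_1)\cdot R^{-i}d\in\bz$ for $d\in D_{\cP_1}$ and $i_0<i\le i_0+l$;
\item[(iii)] if $\gamma\in F$ has no zero with $\lambda$ below level $j_k$, then $\gamma-\gamma_1\perp V_L$, where $L=L(\cP_1,\dots,\cP_p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: removing small factors.} For $i\notin T_k$, the set where $|m_i(\lambda-\gamma_0)|<\kappa/i$ has $\nu_{\gamma_0}^{T_k}$-mass at most $\kappa^2i^{-2}N^{\#T_k+1}$. Choose $\kappa>0$ small and discard these sets from $Z_k$. For fixed $\gamma$, the difference $m_i(\lambda-\gamma)-m_i(\lambda-\gamma_0)$ decays exponentially in $i$, uniformly in $\lambda$. So, if $I=\{1,\dots,i_1\}$ with $i_1$ large in terms of $\gamma$, then
\begin{equation}\label{compare}
\nu_\gamma^{T_k\cup I}\ge\tfrac12\nu_{\gamma_0}^{T_k}\quad\mbox{on }Z_k.
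\end{equation}

{\it Step 2: patterns.} The {\it pattern} of $\lambda\in Z_k$ records which of the countably many statements
$$m_i(\lambda-\gamma)=0,\qquad u_{j_k}(\lambda-\gamma)\mbox{ cancels on }\cP$$
are true, where $\gamma\in\Lambda$, $i\ge1$ and $\cP$ is a partition. Patterns lie in a compact product of two-point spaces. Along a subsequence, the images of $\nu_{\gamma_0}^{T_k}|_{Z_k}$ converge weakly to a measure $\rho\ne0$. Each $\sigma\in\operatorname{supp}\rho$ is a limit of patterns of points $\lambda_k\in Z_k$.

Let $A(\sigma)$ be the set of $\gamma$ for which $\sigma$ records cancellation on $\{B\}$, that is, a zero at level $j_k$. Lemma \ref{lemcosets} covers $A(\sigma)$ by cosets $Y_a=\gamma_a+V_{\cP_a}^\perp$, $a\le p$, and $\sigma$ records the statements in (i). There are countably many such lists. Fix one that is valid on a set $C\subset\operatorname{supp}\rho$ of positive measure, and put $Y:=\Lambda\cap\bigcup_aY_a$.

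Let $U_i(\sigma)\subset K$ be the orthogonal complement of all $u_i(\gamma)$ such that $\sigma$ records a zero with $\gamma$ at level $i$. Finitely many $\gamma$ suffice to define it. Hence $U_i$ takes countably many values, and $u_i(\lambda)\in U_i(\sigma)$ whenever the pattern of $\lambda$ is close enough to $\sigma$. In particular $U_i(\sigma)\neq0$. Also $U_i(\sigma)\not\perp u_i(\gamma)$, unless $\sigma$ records a zero with $\gamma$ at level $i$.

{\it Step 3: completeness.} Let $\gamma$ and $I$ be as in \eqref{compare}. Let $C'\subset C$ have positive measure. Suppose that on $C'$ the space $U_i$ is constant for $i\le i_1$, and lies in a fixed subspace $K_i$ for $i>i_1$. We claim that there is a function $\phi\in\cH$ of the digits after $i_1$ with three properties: it lies in $K_i$ as a function of $\omega_i$, for each $i>i_1$; it satisfies $\ip{\phi}{e_\gamma^I}\ne0$; and
\begin{equation}\label{inY}
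v_1\otimes\dots\otimes v_{i_1}\otimes\phi\in\Pi_Y\cH\quad\mbox{for all }v_i\in U_i.
\end{equation}

We may take $C'$ compact. Choose $Z_k'\subset Z_k$ whose patterns approach $C'$ uniformly and whose masses are eventually at least $\rho(C')/2$. Put
$$\phi_k:=\sum_{\lambda\in Z'_k}\ip{e_\gamma^{T_k\cup I}}{e_\lambda^{T_k\cup I}}\,e_\lambda^{T_k\cup I}.$$
These vectors are bounded by \eqref{bessel}. Let $\phi$ be a weak limit point. For fixed $i>i_1$ and large $k$, all $\lambda\in Z_k'$ have $u_i(\lambda)\in K_i$. This gives the first property. The second follows from \eqref{compare}, since $e_\gamma^{T_k\cup I}\to e_\gamma^I$ in norm.

Now let $\gamma'\in\Lambda\setminus Y$. If some $\sigma\in C'$ records a zero with $\gamma'$ at a level $i\in I$, then $v_i\perp u_i(\gamma')$. Otherwise, for large $k$, no point of $Z_k'$ has a zero with $\gamma'$ in $I\cup\{j_k\}$. By \eqref{hyp}, each then has one outside $T_k\cup I$, and so $\phi_k\perp e^I_{\gamma'}$. In both cases the vector in \eqref{inY} is orthogonal to $e_{\gamma'}$. Since $\Lambda$ is a spectrum, \eqref{inY} follows.

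{\it Step 4: the congruences.} Let $K_{a,i}$ consist of the products of $u_i(\gamma_a)$ with functions that are constant on the classes of $\cP_a$. Let $Q_{a,i}$ be the projection onto $K_{a,i}$, acting at level $i$. It fixes $e_\gamma$ for all $\gamma\in Y_a$.

Suppose that, on a subset of $C$ of positive measure, each $a$ has infinitely many $i$ with $U_i\not\subset K_{a,i}$. Shrink the subset so that this happens at fixed distinct levels $i(a)$. Take $i_1$ large, shrink again to fix $U_1,\dots,U_{i_1}$, and apply Step 3 with $K_i=K$. Choose all $v_i\neq0$, with $v_{i(a)}\notin K_{a,i(a)}$. Then $\prod_a(1-Q_{a,i(a)})$ annihilates $\Pi_Y\cH$ but not the vector in \eqref{inY}, a contradiction.

After renumbering and shrinking $C$, we therefore have
\begin{equation}\label{tail}
U_i\subset K_{1,i}\quad\mbox{on $C$, for all }i>i_0.
\end{equation}

{\it Step 5: agreement on $V_L$.} Say that $\gamma$ {\it agrees} if $\gamma-\gamma_1\perp V_L$. Since $V_L\subset V_{\cP_a}$, either all points of $Y_a$ agree or none does. Let $\gamma\in\Lambda$ disagree. We claim that almost every $\sigma\in C$ records a zero with $\gamma$ at some fixed level.

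Suppose not. Let $\cH_a$ be the linear space of vectors fixed by $Q_{a,i}$ for all large $i$. By Step 3 and \eqref{tail}, there is a $\psi\in\cH_1\cap\Pi_Y\cH$ with $\ip{\psi}{e_\gamma}\ne0$. Let $\psi'\neq0$ be its component on the disagreeing points. Then $\psi'$ lies in the sum of the $\cH_a$ over the disagreeing cosets. It is also $\psi$ minus the agreeing component, so it lies in the sum of the $\cH_a$ over the agreeing cosets.

Each $\cH_a$ is invariant under operators acting at one level. If $\psi'\notin\cH_a$, then for a suitable large $i$ the operator $1-Q_{a,i}$ removes the $a$-th summand and leaves $\psi'$ non-zero. Repeating this for both sums gives a non-zero $\psi''\in\cH_a\cap\cH_{a'}$, where $\gamma_a$ agrees and $\gamma_{a'}$ does not.

Averaging over $\omega_i$ changes $\psi''$ by $o(1)$ as $i\to\infty$. So the projection of $1$ onto $K_{a,i}\cap K_{a',i}$ tends to $1$. For large $i$, this intersection therefore contains a function $v$ without zeros. Let $z\in\bz^B$ cancel on all of $\cP_1,\dots,\cP_p$, and put $y=\sum z_bb$. Then
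$$e(\gamma_a\cdot R^{-i}y)=\prod_bv(b)^{z_b}=e(\gamma_{a'}\cdot R^{-i}y).$$
The integers $(\gamma_a-\gamma_{a'})\cdot R^{-i}y$ tend to $0$. They vanish for large $i$, hence for all $i\in\bz$ by the Cayley--Hamilton theorem. Thus $\gamma_a-\gamma_{a'}\perp V_L$, a contradiction.

To finish, shrink $C$ so that one finite list of statements, recorded throughout $C$, implies three things: (i); the inclusions $u_i(\lambda)\in K_{1,i}$ for $i_0<i\le i_0+l$; and a zero at a fixed level with each disagreeing point of $F$. This list defines a clopen set of positive $\rho$-measure. For large $k$, keep the points of $Z_k$ whose patterns lie in it.
\end{proof}

From now on we fix an $l$ that works in Lemma \ref{lemF}(i) for all $D\subset B-B$.

\begin{corollary}\label{corone}
Let $\epsilon=\epsilon(w,w')$ with $w\ne w'$. There are $j_k\to\infty$ and sets $Z_k\subset\Lambda$ with $\inf_k\nu_0^{\{j_k\}}(Z_k)>0$ which satisfy {\rm(i)} and {\rm(ii)} of Proposition \ref{local}, and such that each restriction to $V_\epsilon$ occurs in only finitely many $Z_k$. Moreover $\cF_{D_{\cP_1}}\ne0$.
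\end{corollary}

\begin{proof}
Exhaust $\Lambda$ by increasing finite sets $F_k$. Let $Z_k$ consist of the points whose restriction to $V_\epsilon$ is not that of a point of $F_k$. Lemma \ref{lemtest} with $h=1$ gives $j_k\to\infty$ with $\inf_k\nu_0^{\{j_k\}}(Z_k)>0$. Condition \eqref{hyp} holds because $Z_k\cap F_k=\emptyset$, so the proposition applies. For $\lambda\in Z_k$, the restriction of $\lambda-\gamma_1$ to $V_{\cP_1}$ lies in $\cF_{D_{\cP_1}}$ by (ii), and it is non-zero by (i).
\end{proof}

\begin{theorem}\label{rational}
Let $R$ and $B$ be arbitrary, and suppose that $\mu$ is spectral. If $R^k$ is non-degenerate, then its characteristic polynomial has a non-constant factor in $\bq[x]$. In particular, if $R=\theta I$, then $\theta\in\bq$.
\end{theorem}

\begin{proof}
The pair $(R^k,\,B+RB+\dots+R^{k-1}B)$ has the same invariant measure. Apply Corollary \ref{corone} and Lemma \ref{lemF}(ii) to it.
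\end{proof}

\section{Integrality}\label{secint}

We now assume (a) or (b). Then Corollary \ref{corone} places a fixed share of a distant digit in one lattice. We show that this is impossible if the relevant eigenvalues are not algebraic integers.

The first lemma extends the estimate behind the logarithmic Fourier decay of \cite{GM17} to matrices.

\begin{lemma}\label{lemarith}
Let $M\in GL_q(\bq)$ be expansive, with no eigenvalue an algebraic integer. Choose a norm with $\|M^{-1}\|<1$, and put $\tp(x):=\min\{t\ge0\,|\,|M^{-t}x|\le1\}$. There are $C,c,\kappa>0$ such that:
\begin{enumerate}
\item[(i)] if $x\ne0$ and $x,M^kx\in\bz^q$, then $k\le C\log(2+|x|)$;
\item[(ii)] if $0\le k<t=\tp(x)$, then $\operatorname{dist}(M^{-i}x,\bz^q)\ge\kappa$ for at least $c\log(t-k)-C$ levels $i\in(k,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Triangularize $M$ over a number field. We get independent linear forms $\ell_1,\dots,\ell_q$, with algebraic integer coefficients, such that $\ell_a\circ M-\theta_a\ell_a$ is a combination of the earlier forms. For the first $a$ with $\ell_a(x)\ne0$ we have $\ell_a(M^kx)=\theta_a^k\ell_a(x)$. Some prime ideal $\mathfrak q$ occurs in the denominator of $\theta_a$, so $\mathfrak q^k$ divides $\ell_a(x)$. Taking norms gives $2^k\le(2+|x|)^{C}$.

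(ii) Call $i$ {\it good} if $M^{-i}x$ is within $\kappa$ of a point $y_i\in\bz^q$. If $\kappa<1$ is small, then $y_{i-1}=My_i$ at consecutive good levels, because $\bz^q+M\bz^q$ is discrete. For a good $i<t$ we have $0<|y_i|\le1+\|M\|^{t-i}$. By (i), a run of good levels ending at $i$ has length $O(t-i)$. So there is a $C'$ such that each interval $[t-C'm,t-m]\subset[0,t]$, $m\geq1$, contains a level that is not good. Let $m$ run through a geometric progression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in cases {\rm(a)} and {\rm(b)}]
Apply Corollary \ref{corone}. In case (a), $V_{\cP_1}=\br^n$ by \eqref{span}. In case (b), Lemma \ref{lemF}(ii) forces $\dim\cF_{D_{\cP_1}}=n$, so again $V_{\cP_1}=\br^n$. By saturation, $\cP_1=\{B\}$. Thus $\cF:=\cF_{B-B}$ is a subset of $\br^n$, and the sets $Z_k$ lie in $\gamma_1+\Gamma$, where
$$\Gamma:=\{\xi\,|\,\xi\cdot R^{-i}B\subset\bz\mbox{ for }i_0<i\le i_0+l\}$$
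is a discrete subgroup of $\cF$. In case (b), $\cF$ spans $\br^n$ and has no non-trivial $S$-invariant $\bq$-subspace.

It suffices to show that $\cF^{\rm int}$ annihilates no $\epsilon(w,w')$ with $w\ne w'$. Lemma \ref{lemF}(iii) then gives the open set condition, and the basis in that lemma gives $\pi$ and $R'$. In case (b) we then have $\cF^{\rm int}=\cF$, so $q=n$.

Suppose that $\cF^{\rm int}$ annihilates $\epsilon=\epsilon(w,w')$, where $w\ne w'$ lie in $B^s$. In case (b) this means $\cF^{\rm int}=0$, so we may take $s=1$ and $\epsilon=R^{-1}b$ with $b\in B\setminus\{0\}$. Use the sets $Z_k$ that belong to this $\epsilon$.

Call the restriction of $\xi\in\cF$ to $V_\epsilon$ its {\it key}. The keys form a non-zero $\bq$-space. Identify it with $\bq^q$ so that $\bz^q$ is the set of keys that are integral on $R^{-a}\epsilon$, $0\le a<n$. Then $S$ acts on keys by a matrix $M$ as in Lemma \ref{lemarith}. Write $\tp(\xi)$ for the top of the key of $\xi$. In case (b) the key determines $\xi$.

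Translate $\Lambda$ by $-\gamma_1$. Approximate $e_{-\gamma_1}$ by a cylinder function $h$, and put $f_j:=Nh\,1_{\{\omega_j=0\}}$. For large $j$ we have $\ip{f_j}{e_\lambda}=\ip{h}{e_\lambda^{\{j\}}}$ and $\|f_j\|^2=N\|h\|^2$. By \eqref{bessel} and Corollary \ref{corone}, there is an $\eta>0$ such that, for every $t$,
\begin{equation}\label{mass}
\limsup_{j\to\infty}\sum_{\lambda\in\Lambda\cap\Gamma,\ \tp(\lambda)>t}|\ip{f_j}{e_\lambda}|^2\ge\eta.
\end{equation}
For a small $\delta>0$, define the shells
$$\Lambda_k:=\{\lambda\in\Lambda\cap\Gamma\,|\,(1+\delta)k<\tp(\lambda)\le(1+2\delta)k\}.$$
We will find $\beta>0$ such that, for large $k$ and uniformly in large $j$,
\begin{equation}\label{shell}
\sum_{\lambda\in\Lambda_k}|\ip{f_j}{e_\lambda}|^2\le Ck^{-\beta}.
\end{equation}
Summing over a geometrically increasing sequence of $k$ then contradicts \eqref{mass}.

Let $I$ be the set of levels in $(k,(1+2\delta)k]$ other than $j$. For large $k$, the function $f_j$ does not depend on the digits in $I$. The forms $R^{-a}\epsilon$, $0\le a<n$, embed the torus $\br^q/\bz^q$ in $\br^n/\bz^n$. So Lemma \ref{lemarith}(ii) gives, for each $\lambda\in\Lambda_k$, at least $c\log k$ disjoint blocks $\{i+1,\dots,i+s\}\subset I$ with
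\begin{equation}\label{blocks}
|1-e(\lambda\cdot R^{-i}\epsilon)|\ge c.
\end{equation}
These blocks depend only on the key. Note also that all the values of $u_i(\xi)$, $\xi\in\Gamma$, are roots of unity.

{\it Case {\rm(a)}.} Let $\lambda,\lambda'\in\Lambda_k$ have different keys, and suppose they have a zero at a level $i>k$. Put $\xi=\lambda-\lambda'$. Split the zero into minimal vanishing sums. By \cite{Man65}, $u_i(\xi)$ cancels on a partition $\cP$ with $N!\,\xi\cdot R^{-i}D_\cP\subset\bz$. By \eqref{span}, $S^{-i}\xi$ lies in a fixed finitely generated subgroup of $\cF$.

So the key $x\neq0$ of $\xi$ and the key $M^{-i}x$ have bounded denominators, while $|M^{-i}x|\le2\|M\|^{2\delta k}$. Lemma \ref{lemarith}(i) gives $k\le C(1+\delta k)$. This is false for small $\delta$ and large $k$.

Hence points of $\Lambda_k$ with different keys have a zero at a level $\le k$. Let $G_x$ be the span of the vectors $\bigotimes_{i\le k}u_i(\lambda)$, for $\lambda\in\Lambda_k$ with key $x$. These spaces are mutually orthogonal. On each block in \eqref{blocks}, the factor of $e_\lambda$ lies in the hyperplane
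$$\{\varphi\in L^2(B^s)\,|\,\varphi(w)=e(\lambda\cdot R^{-i}\epsilon)\,\varphi(w')\}.$$
The projection of $1$ onto this hyperplane has squared norm at most $1-c^2/(2N^s)$. So the points with key $x$ contribute at most $k^{-\beta}\|P_xf_j\|^2$, where $P_x$ projects the first $k$ levels onto $G_x$. Summing over $x$ gives \eqref{shell}.

{\it Case {\rm(b)}.} Here zeros in $I$ can occur, but we show that they cost little. Let $\xi=\lambda-\lambda'$ with $\lambda\ne\lambda'$ in $\Lambda_k$, and let $d\in B-B$, $d\ne0$. We claim that
\begin{equation}\label{few}
N!\,\xi\cdot R^{-i}d\in\bz\quad\mbox{for at most $r$ levels }i\in I.
\end{equation}
Suppose there are $r+1$ such levels. The corresponding forms $x\mapsto x\cdot R^{k-i}d$ have no common non-trivial zero on $\cF$, by \cite{Sch99} and irreducibility. Their coefficients are rational, with numerators and denominators at most $C^{1+\delta k}$. By Cramer's rule, $S^{-k}\xi$ has denominator at most $C^{1+\delta k}$, with a larger $C$. Its size obeys a bound of the same form, and $\xi$ has bounded denominator. Lemma \ref{lemarith}(i) again gives the false inequality $k\le C(1+\delta k)$. This proves \eqref{few}.

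Discard the points of $\Lambda_k$ with $m_i(\lambda)=0$ for some $i\in I$, since they contribute nothing to \eqref{shell}. Color the unit sphere of $K$ with $C_0$ colors so that orthogonal vectors have different colors. For $i\in I$, define positive semidefinite kernels on $\Lambda_k$ by
\begin{align*}
x_i(\lambda,\lambda')&:=\Big\langle\frac{u_i(\lambda)}{m_i(\lambda)}-1,\ \frac{u_i(\lambda')}{m_i(\lambda')}-1\Big\rangle=\frac{m_i(\lambda-\lambda')}{m_i(\lambda)\overline{m_i(\lambda')}}-1,\\
y_i(\lambda,\lambda')&:=C_0\,\mathbf 1[u_i(\lambda),u_i(\lambda')\mbox{ have the same color}]-1,\\
\theta_{i,d}(\lambda,\lambda')&:=\mathbf 1[N!\,(\lambda-\lambda')\cdot R^{-i}d\in\bz].
\end{align*}
Let $D$ run over the non-empty subsets of $(B-B)\setminus\{0\}$, and put
$$z_i:=x_i\sum_Dy_i^{\#D-1}\prod_{d\in D}\theta_{i,d},\qquad G:=\sum_{J\subset I,\ \#J\le rN^2}\ \prod_{i\in J}z_i.$$
By Schur's product theorem, $G-1$ is positive semidefinite.

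At a zero at level $i$ we have $x_i=y_i=-1$, and some $\theta_{i,d}$ equals $1$ by \cite{Man65}. So $z_i=-1$ there, by inclusion--exclusion. Off the diagonal, \eqref{few} shows that at most $rN^2$ of the $z_i$ are non-zero, so $G=\prod_{i\in I}(1+z_i)$. Thus $G$ vanishes on all pairs with a zero in $I$. For the other pairs of distinct points, $e_\lambda^I\perp e_{\lambda'}^I$.

Consequently the entrywise product of $G$ with the Gram matrix of the $e^I_\lambda$ is the diagonal matrix with entries $G(\lambda,\lambda)$. By Schur's theorem this matrix dominates the Gram matrix. Therefore
$$\sum_{\lambda\in\Lambda_k}\frac{|\ip{f_j}{e_\lambda^I}|^2}{G(\lambda,\lambda)}\le\|f_j\|^2.$$
Put $a_i:=1-|m_i(\lambda)|^2$. Then $|\ip{f_j}{e_\lambda}|^2=|\ip{f_j}{e^I_\lambda}|^2\prod_{i\in I}(1-a_i)$ and $x_i(\lambda,\lambda)=a_i/(1-a_i)$. Hence
$$G(\lambda,\lambda)\prod_{i\in I}(1-a_i)\le C\sum_{J\subset I}2^{-\#J}\prod_{i\in J}a_i\prod_{i\in I\setminus J}(1-a_i)=C\prod_{i\in I}\Big(1-\frac{a_i}2\Big).$$
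Since $\epsilon=R^{-1}b$, \eqref{blocks} bounds $a_i$ below at $c\log k$ levels. So the last product is at most $k^{-\beta}$, and \eqref{shell} follows.
\end{proof}

\section{Simple integer eigenvalues}\label{secsimple}

In case (c), one distant digit may give congruences for only some of the digit differences. We therefore excite several distant digits, each chosen so that it must preserve a congruence class created by the previous one.

Assume (c). Write $\br^n=\bigoplus_\alpha E_\alpha$, with one line or plane for each irreducible factor of the characteristic polynomial. The projections $P_\alpha$ onto the $E_\alpha$ lie in $\bq[R]$. Every non-zero vector of $E_\alpha$ generates $E_\alpha$ under $R$. Since $\cF_D=\cF_D^{\rm int}$ for every $D$, case (c) of Theorem \ref{main} follows from Lemma \ref{lemF}(iii) and the next result; there are only finitely many sets $D\subset B-B$.

\begin{proposition}\label{twin}
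Let $w\ne w'$ lie in $B^s$, let $\epsilon=\epsilon(w,w')$, and let $D=\{w_a-w'_a\,|\,a\le s\}$. Then $\cF_D$ does not annihilate $\epsilon$.
\end{proposition}

\begin{proof}
Suppose that $\cF_D$ annihilates $\epsilon$, and hence $V_\epsilon$. For $L\subset\br^n$, write $\lambda\equiv_L\gamma$ if $(\lambda-\gamma)\cdot R^iy\in\bq$ for all $y\in L$, $i\in\bz$. Let $\cL_\alpha$ be the finite family of non-zero spaces $P_\alpha L(\cP_1,\dots,\cP_p)$, over all lists of partitions. Put $\cL:=\bigcup_\alpha\cL_\alpha$.

Given $\lambda$ and a finite $F\subset\Lambda$, call $L\in\cL$ {\it old for} $(\lambda,F)$ if $\lambda\equiv_L\gamma$ for some $\gamma\in F$, and {\it new} otherwise. Let $O_\alpha(\lambda,F)$ be the sum of the old members of $\cL_\alpha$. It depends on $\lambda$ only through $\lambda|_{E_\alpha}$.

Consider the finitely many pairs $(\alpha,O)$ in which $O$ is a possibly empty sum of members of $\cL_\alpha$ and $P_\alpha D\not\subset O$. For each, fix a real-valued $\bq$-linear functional $\chi$ on $E_\alpha$ that vanishes on $O$ but not on all of $P_\alpha D$. Scale it so that $g:=\chi\circ P_\alpha|_B$ has norm at most $1$. We call these functions $g$ {\it tests}. Each test satisfies the hypothesis of Lemma \ref{lemtest}.

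We will need the following lemma.

\begin{lemma}\label{lemkeep}
Let $g$ be the test of $(\alpha,O)$. Let $F\subset\Lambda$ be finite, $\gamma\in F$, $t\ge1$ and $\kappa,\eta>0$. There are a finite $F'\supset F$ and a level $J$ with the following property. Let $\#T=t$ and $j=\min T\ge J$. Consider the $\lambda\in\Lambda$ that have a zero outside $T\setminus\{j\}$ with every point of $F'$ and satisfy $|\ip{g}{u_j(\lambda)}|\ge\kappa$. Apart from a set of $\nu_\gamma^T$-mass less than $\eta$, they satisfy:
\begin{enumerate}
\item[(A)] $\lambda\equiv_L\gamma$ for some $L\in\cL_\alpha$ with $L\not\subset O$;
\item[(B)] $\lambda$ has a zero below level $j$ with every $\gamma'\in F$ such that $\gamma'|_{E_\alpha}\ne\gamma|_{E_\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise, let $F'$ exhaust $\Lambda$ and let $J\to\infty$. We obtain $T_k$ and sets $Z_k$ of exceptional points that satisfy the hypotheses of Proposition \ref{local}, with $\gamma_0=\gamma$. We may assume that each of these points has positive mass. Apply the proposition, put $L_0=L(\cP_1,\dots,\cP_p)$, and choose $\lambda_k\in Z_k$.

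By (i), a limit point of $u_{j_k}(\lambda_k)$ cancels on every $\cP_a$. It is not orthogonal to $g$. The cancellation conditions are rational, so some rational $z$ that cancels on every $\cP_a$ has $\sum z_bg(b)\ne0$. Thus $\chi$ does not vanish on $L:=P_\alpha L_0$. It follows that $L\in\cL_\alpha$, $L\not\subset O$ and $V_{L_0}\supset E_\alpha$.

Since $\lambda_k$ has positive mass, it has no zero with $\gamma$ below $j_k$. So (iii) gives $\gamma|_{E_\alpha}=\gamma_1|_{E_\alpha}$, and it also gives (B). By (ii) and the choice of $l$, we have $\lambda_k\equiv_{L_0}\gamma_1$. As $P_\alpha\in\bq[R]$, this implies $\lambda_k\equiv_L\gamma_1$, which gives (A). So $\lambda_k$ is not exceptional, a contradiction.
\end{proof}

We return to the proposition and prove the following by induction on $t\geq1$. For $t>\#\cL+1$ it is absurd.

\smallskip
$(S_t)$ {\it There is a $c_t>0$ with the following property. For every test $g$, non-zero $h\in\cH$, finite $F\subset\Lambda$ and level $J$, there are $T$ with $\#T=t$ and $j=\min T\ge J$, and $Z\subset\Lambda$, such that:
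\begin{enumerate}
\item[(1)] each $\lambda\in Z$ has a zero outside $T\setminus\{j\}$ with every point of $F$;
\item[(2)] for each $\lambda\in Z$, at least $t-1$ members of $\cL$ are new for $(\lambda,F)$;
\item[(3)] $\sum_{\lambda\in Z}|\ip{h}{e_\lambda^T}|^2\,|\ip{g}{u_j(\lambda)}|^2\ge c_t\|h\|^2$.
\end{enumerate}}
\smallskip

By \eqref{bessel} it is enough to treat cylinder functions $h$ of norm $1$, at the cost of halving $c_t$. We may also assume $F\neq\emptyset$. The statement $(S_1)$ is Lemma \ref{lemtest} with $\Lambda_0=F$ and $Z=\Lambda\setminus F$.

Assume $(S_t)$, and let $g,h,F,J$ be given. Put
$$\Lambda_0:=\{\lambda\in\Lambda\,|\,P_\alpha D\subset O_\alpha(\lambda,F)\mbox{ for all }\alpha\}.$$
This set contains $F$, because $D\subset L(\{B\})$. Suppose two of its points have the same old spaces, witnessed by the same points of $F$. Then they are $\equiv_D$-equivalent, so they have the same restriction to $V_\epsilon$. Hence Lemma \ref{lemtest} applies to $\Lambda_0$.

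Fix a large $j\ge J$ and put $f:=h\,g(\omega_j)$. By that lemma and the pigeonhole principle, there is a pair $(\alpha,O)$ with $P_\alpha D\not\subset O$ such that
$$X:=\{\lambda\in\Lambda\,|\,O_\alpha(\lambda,F)=O\}\quad\mbox{satisfies}\quad\|\Pi_Xf\|^2\ge2c.$$
Here $c>0$ does not depend on $g,h,F,J$. Note that $X\cap F=\emptyset$, and that membership in $X$ depends only on $\lambda|_{E_\alpha}$. Let $g'$ be the test of $(\alpha,O)$.

Choose a finite $F_1\supset F$ such that $h':=\Pi_{F_1\cap X}f$ has $\|h'\|^2\ge c$, and such that
\begin{equation}\label{approx}
N^t\|f-\Pi_{F_1}f\|^2\le c\,c_t/16.
\end{equation}
Apply Lemma \ref{lemkeep} to $g'$, $F_1$ and each $\gamma\in F_1\cap X$, with $\kappa^2=c_t/(2N^t)$ and $\eta=c_t/(4\#F_1)$. We obtain one set $F'\supset F_1$ and one level $J'>j$ that work for all these $\gamma$. Apply $(S_t)$ to $g',h',F',J'$, obtaining $T'$, $j'=\min T'$ and $Z'$.

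Let $Z$ consist of the $\lambda\in Z'$ that satisfy (A) and (B) for some $\gamma\in F_1\cap X$. Consider the sum in (3) over $Z'\setminus Z$. The points with $|\ip{g'}{u_{j'}(\lambda)}|<\kappa$ contribute at most $c_t\|h'\|^2/2$, by \eqref{bessel}. The others contribute at most $\eta\,\#F_1\|h'\|^2=c_t\|h'\|^2/4$, by Lemma \ref{lemkeep} and the Cauchy--Schwarz inequality. Hence
$$\sum_{\lambda\in Z}|\ip{h'}{e_\lambda^{T'}}|^2\ge c\,c_t/4.$$

We check $(S_{t+1})$ for this $Z$ and $T:=T'\cup\{j\}$. By (B), each $\lambda\in Z$ has a zero below $j'$ with every point of $F_1\setminus X$. This set contains $F$, which proves (1).

The same zeros give $\ip{h'}{e_\lambda^{T'}}=\ip{\Pi_{F_1}f}{e_\lambda^{T'}}$ for $\lambda\in Z$. So \eqref{bessel} and \eqref{approx} yield
$$\sum_{\lambda\in Z}|\ip{h}{e_\lambda^T}|^2\,|\ip{g}{u_j(\lambda)}|^2=\sum_{\lambda\in Z}|\ip{f}{e_\lambda^{T'}}|^2\ge c\,c_t/16,$$
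which is (3).

Finally, at least $t-1$ spaces are new for $(\lambda,F')$, and they are also new for $(\lambda,F)$. The space $L$ in (A) is not one of them, since $\gamma\in F'$. But $L\not\subset O=O_\alpha(\gamma,F)$, so $L$ is new for $(\gamma,F)$. As $\lambda\equiv_L\gamma$, it is new for $(\lambda,F)$. This proves (2), and completes the induction.
\end{proof}

Conjecture \ref{conj} remains open for $n\ge3$ when the mask vanishes on a line and $R$ satisfies neither (b) nor (c). There are two obstacles. First, the shell estimate \eqref{shell} is not proved there when integral and non-integral eigenvalues occur together; in the plane this case is treated in \cite[Section 5]{LiWu26}. Second, in Lemma \ref{lemkeep} we used that one non-zero vector generates all of $E_\alpha$, which fails for repeated eigenvalues and for some reducible matrices. By Lemma \ref{lemF}, a positive answer to the following question would settle the conjecture for all integer matrices.

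\begin{question}
Does Proposition \ref{twin} hold for every expansive integer matrix $R$ and every real digit set $B$?
\end{question}

\end{document}
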